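# Anderson mobility gap and localization length determined exactly by dynamic coherent backscattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, without using the self-consistent theory, that coherent backscattering from a three-dimensional disordered half-space determines where the bulk is Anderson localized. In a lattice of randomly tuned resonators, a frequency is localized if and only if the reflected halo stays exponentially confined as the observation time grows. In a random-phase network of beads, the Fourier coefficients of the normalized dynamic backscattering peak decay at exactly the inverse localization length, at every frequency and for any uniform absorption. In the same network, reflection data from a finite time interval can certify localization.

---

Disorder can halt the transport of a classical wave in three dimensions within a band of frequencies, the mobility gap, whose ends are called mobility edges (MEs). Almost nothing crosses a thick sample in this band, which makes reflection the natural probe. Cobus *et al.* [1] measured the time-resolved coherent backscattering (CBS) of ultrasound from networks of aluminum beads. They found that the CBS peak almost stops narrowing between 1.20 and 1.24 MHz, and they deduced two MEs and a localization length $\xi$ by fitting the self-consistent (SC) theory [2].

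The step from surface data to bulk localization has so far rested on approximations. Later ultrasonic work [3] and the recent observation of microwave localization [4] also extract $\xi$ with SC theory, which is uncontrolled near a ME and imposes the critical exponent $\nu=1$. Other evidence comes from scaling arguments and simulations [5,6], while exact results on reflection concern one-dimensional media and waveguides [7]. Rigorous localization theory [8–10] deals with waves inside the medium, and the bulk criterion of Ref. [8] explicitly allows extended states along a boundary. Surface waves are also a practical concern: the antennas of Ref. [4] were buried in the sample to avoid them. To our knowledge, neither implication between confinement of the reflected wave and bulk localization has been proved in three dimensions.

In this Letter we prove both implications for the standard lattice model. For a network model of the bead samples we also obtain $\xi$ exactly from the quantity measured in Ref. [1]. None of our results assumes weak or strong disorder, or any distance from a ME. The proofs are in the Supplemental Material.

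Both media occupy the half-space $z\ge1$ of a cubic lattice, with one open channel at each surface site. The reflection matrix $r$ is symmetric. We define the halo $P(\boldsymbol\rho)=\langle|r_{\boldsymbol\rho,0}|^2\rangle$, its total weight $P_{\rm tot}$, and its projection $p(n)=\sum_yP(n,y)$. Each channel carries an independent uniform phase, which an array experiment can also supply numerically. The mean reflected intensity at transverse wave number $q$ from backscattering is then exactly

$$R(q)=P_{\rm tot}+\sum_{\boldsymbol\rho\ne0}P(\boldsymbol\rho)\cos q\rho_x .\tag{1}$$

For $n\neq0$, $p(n)$ is therefore the $n$th Fourier coefficient of the CBS profile.

The first medium is a lattice of coupled resonators, $\ddot\psi_u=\sum_{v\sim u}(\psi_v-\psi_u)-\omega_u^2\psi_u$. The $\omega_u^2$ are independent, with any common bounded density of compact support. This is the Anderson model, for which a proof of extended states at weak disorder was recently announced [11]. Applying an exponential window of duration $\sim2\omega/\eta$ to the time-resolved response replaces $\omega^2$ by $\omega^2+i\eta$. We call $\omega$ localized if the Green's function of the infinite lattice obeys

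$$\langle|G(u,v)|^s\rangle\le Ce^{-\mu|u-v|}\tag{2}$$

for some $0<s<1$ and $\mu>0$, uniformly in $0<\eta<1$. This standard condition implies that all modes near $\omega$ are exponentially localized [8].

In the half-space, the missing neighbor and the radiation add a term $\zeta\psi_u$ at surface sites. We only require that $\zeta$ be bounded and that ${\rm Im}\,\zeta\ge\gamma>0$, uniformly in $\eta$. The off-diagonal elements of $r$ are proportional to those of the half-space Green's function. Let $\kappa(\eta)=\liminf_{n\to\infty}[-n^{-1}\ln p_\eta(n)]$ be the decay rate of the halo.

**Theorem 1.** *At any frequency, the following are equivalent:*

1. *the bulk is localized;*
2. *$p_\eta(n)\le Ce^{-cn}$, with $C$ and $c>0$ independent of $\eta$;*
3. *$\inf_{0<\eta<1}\kappa(\eta)>0$.*

Thus a confined halo cannot be produced by the surface alone. Conversely, waves along a radiating surface cannot destroy the confinement when the bulk is localized, however weak the radiation is.

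The second medium is a random-phase network [12]. Each site holds a bead with a symmetric unitary $6\times6$ scattering matrix $S$, evaluated at the carrier frequency $\omega$ of a narrow-band pulse. These matrices are independent, with a common law that has full cubic symmetry. Neighboring beads are joined by single-mode links of unit delay. Each link has an independent uniform phase, equal in both directions. We assume that for some $a,c>0$,

$$\langle|S_{ij}|^2|S_{ii}|^{2k}\rangle\ge c(1+k)^{-a}\qquad(i\ne j,\ k\ge0).\tag{3}$$

Chaotic beads with contacts of any nonzero transparency satisfy this with $a=7/2$.

We define the localization length through the mean transmission $T(n)$ of a lossless slab of $n$ layers, $1/\xi=-\lim_{n\to\infty}n^{-1}\ln T(n)$. The limit exists at every frequency, and the mobility gap is the set where $\xi<\infty$. As in Ref. [1], we normalize the dynamic profile so that uniform absorption cancels, and we consider its Fourier coefficients

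$$h(n,t)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{R(q,t)}{R(0,t)}\cos qn .$$

**Theorem 2.** *At any frequency and for any $\varepsilon>0$, there are $c,C>0$ such that for $n\ge2$ and $t\ge Cn$,*

$$c\,t^{-2a}e^{-n/\xi-\varepsilon n}\le h(n,t)\le C\,t^{2a}\,n\,e^{-n/\xi}.\tag{4}$$

*Consequently, when $n,t\to\infty$ with $\ln t\ll n\ll t$,*

$$-\frac1n\ln h(n,t)\longrightarrow\frac1{\xi(\omega)} .\tag{5}$$

Equation (5) replaces the SC fit by an identity. It needs no mean free path or diffusion coefficient as input, and recurrent scattering need not be removed. An exponent $\nu$ obtained from it is that of $\xi$ itself. If the law of $S$ depends continuously on $\omega$, we also show that the gap is an open set and that $\xi$ diverges at each of its edges.

Equation (5) involves a limit, so one might worry that any finite record could be imitated by very slow diffusion. The next result excludes this. Let $\sigma=\langle|S_{ij}|^2\rangle$ for two perpendicular ports.

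**Theorem 3.** *There are absolute constants $c_1,c_2>0$ such that, at any frequency and for every integer $1\le n\le\xi$,*

$$\max_{t\le c_1n^3}h(2n+1,t)\ge c_2\,\sigma^2n^{-10}.\tag{6}$$

A single violation of Eq. (6) proves that $\xi<n$. The upper bound in Eq. (4) holds at all times, so every frequency in the gap produces such a violation. Outside the gap and at its edges, Eq. (6) holds for all $n$, and the halo has algebraic weight at distances growing as $t^{1/3}$. This is the growth law that scaling predicts at a ME [5]. Germinet and Klein proved a dichotomy of this kind for wave packets in the bulk [9].

These results concern scalar lattice waves, and we do not reanalyze the elastic data of Ref. [1]. Equation (5) is proved only for the network and without a rate of convergence. It involves the Fourier tail of the peak rather than its half width, and the decay of the mean rather than the typical transmission. Our values of $c_1$ and $c_2$ are far too conservative for laboratory use. We also do not prove that a given network has extended frequencies.

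In conclusion, reflection alone determines the localized part of the spectrum in two standard three-dimensional models. In the network it also determines the localization length throughout the mobility gap, independently of absorption. The method introduced in Ref. [1] thereby acquires a basis that does not depend on SC theory.

# Supplemental material

## Introduction

The next two sections prove Theorem 1, in which (2)⇒(3) is immediate. The last three treat the network. Sites have coordinates $(x,y,z)$, distances are $\ell^1$ distances, and $o=(0,0,1)$. Positive constants $c,C$ may change from line to line. They do not depend on $\eta$ unless $\eta$ is said to be fixed.

To obtain Eq. (1), note that the channel phases make $\langle r_{ab}r^*_{cd}\rangle$ vanish unless $\{a,b\}=\{c,d\}$. The pairing $(c,d)=(a,b)$ gives $P_{\rm tot}$. The pairing $(c,d)=(b,a)$ with $a\ne b$ gives the cosine sum.

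## From a confined halo to bulk localization

Write $G=A^{-1}$, where

$$(A\psi)_u=\sum_{v\sim u}\psi_v+(V_u+i\eta)\psi_u,\qquad V_u=\omega^2-\omega_u^2-6 .$$

In any region, with or without the surface term, $G$ is symmetric and $\|G\|\le1/\eta$. The Combes–Thomas (CT) bound $|G(u,v)|\le(2/\eta)e^{-c\eta|u-v|}$ also holds [13].

The following two lemmas apply to both the infinite lattice and the half-space. In either case, let $f(n)$ be the sum of $\langle|G(o,u)|^2\rangle$ over the plane $x=n$.

**Lemma 1.** *Let $I$ be a segment of $k$ sites parallel to the $x$ axis, with ends $u,u'$. Let $\Omega$ consist of the sites of the medium within distance 1 of $I$, and let $o,o'\notin\Omega$. For every configuration,*

$$\langle|G(o,o')|^2\rangle_\Omega\ge(c\eta)^{Ck}\,|G(o,u)|^2|G(o',u')|^2,$$

*where the left side is averaged over a fresh choice of $V$ in $\Omega$.*

*Proof.* Eliminating the sites outside $\Omega$ gives

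$$G(o,o')=g+b^TM^{-1}b',\qquad G(\cdot,o)|_\Omega=-M^{-1}b,\qquad G(\cdot,o')|_\Omega=-M^{-1}b'.$$

Here $M$ is the restriction of $A$ to $\Omega$ plus a self-energy, and $\|M\|\le C/\eta$. The quantities $g,b,b'$ and the self-energy do not depend on $V|_\Omega$, and the last three vanish on $I$. Let $v$ maximize $|b_v|$ and $v'$ maximize $|b'_{v'}|$. Put $X=b_vb'_{v'}$ and $X'=b_{v'}b'_v$. Since $\|M^{-1}\|\le1/\eta$,

$$|X|\ge\eta^2|G(o,u)G(o',u')|/|\Omega| .\tag{S1}$$

The bordered determinant $F=G(o,o')\det M$ is affine in each $V_w$, $w\in\Omega$. Let $\delta$ be the largest modulus of its coefficients. In one variable, $\langle|\alpha+\beta V|^2\rangle\ge c(|\alpha|^2+|\beta|^2)$. Iteration gives $\langle|F|^2\rangle_\Omega\ge c^{|\Omega|}\delta^2$. Also $|\det M|\le(C/\eta)^{|\Omega|}$. By Eq. (S1), it suffices to prove $|X|\le C^k\delta/\eta$.

For $J\subset\Omega$, the coefficient of $\prod_{w\in\Omega\setminus J}V_w$ in $F$ is the bordered determinant $F_J$ restricted to $J$. Hence $|F_J|\le C^{|J|}\delta$ for bounded complex values of $V|_J$. The choice $J=\emptyset$ gives $|g|\le\delta$, and $J=\{w\}$ gives $|b_wb'_w|\le C\delta/\eta$. This settles the case $v=v'$.

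Otherwise we have $|XX'|\le(C\delta/\eta)^2$ and

$$F_{\{v,v'\}}=g(M_{vv}M_{v'v'}-M_{vv'}^2)+b_vb'_vM_{v'v'}+b_{v'}b'_{v'}M_{vv}-M_{vv'}(X+X').\tag{S2}$$

Now take $J=I\cup\{v,v'\}$, and choose $V|_I$ so that the tridiagonal block $B=M|_I$ has diagonal entries 3. Then $1\le\det B\le3^k$ and $3^{-k}\le|(B^{-1})_{ij}|\le1$ for all $i,j$.

Each of $v,v'$ has exactly one neighbor in $I$. Therefore $F_J/\det B$ is given by Eq. (S2) with each entry of $M$ shifted by an entry of $B^{-1}$. Subtracting the two expressions yields $|X+X'|\le C^k\delta/\eta$. The bounds on the sum and the product give the required bound on $|X|$. ∎

**Lemma 2.** *Fix $\alpha,\mu>0$. Suppose that $n\ge2$, that $f(n)\ge e^{-\alpha n}$, and that $f(m)\le f(n)e^{-\mu(m-n)}$ for all $m\ge n$. Then there is $n'$ with $2n<n'\le2n+C\ln(n/\eta)$ such that $o'=(n',0,1)$ satisfies*

$$\langle|G(o,o')|^2\rangle\ge f(n)^2e^{-C\ln^2(n/\eta)}.$$

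*Proof.* By CT, sites farther than $Cn/\eta^2$ from $o$ carry less than half of $f(n)$. So some $u$ in the plane $x=n$ has $\langle|G(o,u)|^2\rangle\ge c(\eta/n)^4f(n)$.

Let $G^-$ be the Green's function of the part $x\le n+l$ of the medium. Let $E$ be $\eta^{-1}$ times the $\ell^2$ norm of $G^-(o,\cdot)$ on the plane $x=n+l$. The two forms of the resolvent identity give

$$|G(o,u)-G^-(o,u)|\le E,\qquad\langle E^2\rangle\le2\eta^{-2}f(n+l)+2\eta^{-4}f(n+l+1).$$

Taking $l=\lceil C\ln(n/\eta)\rceil$ makes $\langle E^2\rangle\le\langle|G(o,u)|^2\rangle/16$.

The variable $Y=\max(|G^-(o,u)|-E,0)$ depends only on the sites with $x\le n+l$. It obeys $|G(o,u)|-2E\le Y\le|G(o,u)|$, so $\langle Y^2\rangle\ge\langle|G(o,u)|^2\rangle/4$.

Reflection in the plane $x=n+l+\frac12$ maps $o,u,Y$ to $o',u',Y'$, where $Y'$ is an independent copy of $Y$. Hence $\langle|G(o,u)G(o',u')|^2\rangle\ge\langle Y^2\rangle^2$. Lemma 1 with $k=2l+2$ completes the proof. ∎

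We now prove (3)⇒(1). Let $\alpha_H$ and $\alpha_B$ be the values of $\liminf[-n^{-1}\ln f(n)]$ in the half-space and in the bulk. Both are positive by CT.

*Step 1: $\alpha_H\ge\kappa$ at fixed $\eta$.* Suppose not, and choose $0<\mu<\alpha_H<\alpha<\kappa$. There are arbitrarily large $N$ with $f(N)\ge e^{-\alpha N}$. A maximizer $n$ of $f(m)e^{\mu m}$ over $m\ge N$ satisfies the hypotheses of Lemma 2. Thus $p_\eta(n')\ge e^{-\alpha n'-o(n')}$ along a sequence $n'\to\infty$, which contradicts $\alpha<\kappa$.

*Step 2: $\alpha_B\ge\alpha_H/2$ at fixed $\eta$.* Let $G_j$ refer to the half-space $z\ge j$ with its surface term. Let $v$ lie in the plane $x=n$, with $z\ge1$ by symmetry. By CT, $G_j(o,v)\to G(o,v)$ as $j\to-\infty$, so

$$G(o,v)=G_1(o,v)+\sum_{j\le0}\,[G_j(o,v)-G_{j+1}(o,v)].$$

Write $w^-=w-(0,0,1)$. The resolvent identity expresses the bracket as

$$\sum_{w:\,z=j+1}[\zeta G_j(o,w)-G_j(o,w^-)]\,G_{j+1}(w,v).$$

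The wave equation at $w^-$ gives $G_j(o,w)$ as a bounded combination of five values of $G_j(o,\cdot)$ on the plane $z=j$. Every term is then a product of two half-space Green's functions, each with one argument on its own surface. One of them spans at least $n/2-1$ along $x$, and we bound the other by $1/\eta$.

Terms with $|w|$ or $|v|$ above $n^2$ contribute $O(e^{-cn^2})$ by CT. The number of remaining terms is polynomial in $n$. Hence

$$f_B(n)\le Cn^C\sup_{m\ge n/2-1}f_H(m)+Ce^{-cn^2},$$

which proves the claim.

*Step 3: control of the prefactor.* By hypothesis and Steps 1 and 2, there is $\mu>0$ with $\alpha_B\ge2\mu$ for all $\eta$. Take $L$ large and $\eta=\exp(-L^{1/3})$. For $m\ge L$, define

$$\Phi(m)=\ln f_B(m)+\mu m-\mu\sqrt{Lm}.$$

This function tends to $-\infty$. Suppose that its maximum $\Phi(n)$ is positive. The slope of $\sqrt{Lm}$ is at most $1/2$, so Lemma 2 applies with parameters $\mu$ and $\mu/2$, and $n'\le3n$. It gives

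$$\Phi(n')\ge2\Phi(n)+(2-\sqrt3)\mu\sqrt{Ln}-C\ln^2(n/\eta)>\Phi(n)$$

for large $L$, a contradiction. Therefore $f_B(m)\le e^{-\mu m/2}$ for all $m\ge4L$.

*Step 4: the limit $\eta\to0$.* Let $\Lambda$ be the cube of half-width $4L$ centered at $o$. Step 3, cubic symmetry and the resolvent identity give $\langle|G_\Lambda(o,u)|^2\rangle\le C\eta^{-2}e^{-2\mu L}$ at its boundary sites.

By Wegner's estimate [13], the resolvent of $\Lambda$ at the real frequency has norm at most $\eta^{-1/4}$, except with probability $CL^3\eta^{1/4}$. When it does, replacing $\eta$ by any $\eta'\in(0,\eta]$ changes $G_\Lambda$ by at most $\eta^{1/2}$. On the exceptional event we use Cauchy–Schwarz and the a priori bound $\langle|G_\Lambda(o,u)|^{2/5}\rangle\le C$ [8]. Thus, uniformly in $\eta'\le\eta$,

$$\langle|G_\Lambda(o,u)|^{1/5}\rangle\le\exp(-cL^{1/3}).$$

We now use Theorem 1.2 of Ref. [8]. For our potentials and $s<1/4$, it states that Eq. (2) holds if

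$$(1+C_s|\partial\Lambda|)^2\sum_{(u,u')\in\partial\Lambda}\langle|G_\Lambda(o,u)|^s\rangle<1,$$

where $\partial\Lambda$ is the set of bonds leaving $\Lambda$. The resulting constants depend on the complex frequency only through the left side. This side tends to zero as $L\to\infty$, so we can fix $L$ to make it less than $1/2$. For $\eta'>\eta$, CT suffices. ∎

## From bulk localization to a confined halo

We prove (1)⇒(2). In this section $G$ is the bulk Green's function. Let $\psi$ be the half-space field of a source at $o$, extended by zero to $z\le0$. Then $A\psi$ is supported on the planes $z=0,1$. At lateral position $\boldsymbol\rho$ it is bounded by $C\chi(\boldsymbol\rho)$, where $\chi(\boldsymbol\rho)=|\psi(\boldsymbol\rho,1)|+\delta_{\boldsymbol\rho,0}$. Define

$$Z(\boldsymbol\rho)=\sum_{u=(\boldsymbol\rho,z),\ z\ge1}\ \ \sum_{w:\,z=0,1}e^{\mu|u-w|/2}|G(u,w)| .$$

Equation (2) gives $\langle Z^s\rangle\le C$. Call the column $\boldsymbol\rho$ good if $Z(\boldsymbol\rho)\le K$, where $K$ will be chosen large. Since $\psi=G(A\psi)$, a good column satisfies

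$$\sum_z|\psi(\boldsymbol\rho,z)|^2\le CK^2\sum_{\boldsymbol\rho'}e^{-\mu|\boldsymbol\rho-\boldsymbol\rho'|}\chi(\boldsymbol\rho')^2 .\tag{S3}$$

*Decay across good columns.* Give a bond of $\mathbb Z^2$ length 1 if both its columns are good, and length 0 otherwise. Let $d(\boldsymbol\rho)$ be the resulting distance from the origin. Put $\varphi=\vartheta\min(d,N)$ with $0<\vartheta\le\mu/4$, and $\Sigma=\sum_{\boldsymbol\rho}e^{2\varphi}|\psi(\boldsymbol\rho,1)|^2$.

Multiplying the half-space equation by $e^{2\varphi}\psi^*$, summing, and taking the imaginary part gives

$$\gamma\Sigma\le|\psi_o|+\sum_{u\sim v}|e^{2\varphi_u}-e^{2\varphi_v}|\,|\psi_u\psi_v| .$$

The case $N=0$ shows that $|\psi_o|\le1/\gamma$. Only bonds between good columns contribute to the last sum, so Eq. (S3) bounds it by $C\vartheta K^2(\Sigma+1)$. For small $\vartheta$ we obtain $\Sigma\le C$. Letting $N\to\infty$,

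$$|\psi(\boldsymbol\rho,1)|^2\le Ce^{-2\vartheta d(\boldsymbol\rho)} .\tag{S4}$$

*Local description of bad columns.* For each $\boldsymbol\rho$, take a separate independent copy of the potential. Let $Z_\ell(\boldsymbol\rho)$ be $Z(\boldsymbol\rho)$ computed with this copy substituted in all columns farther than $\ell$ from $\boldsymbol\rho$. The resolvent identity, Cauchy–Schwarz and Eq. (2) give

$$\langle|Z-Z_\ell|^{s/2}\rangle\le C\sum_{u,v,w}e^{-\mu(|u-v|+|v-w|)/4}\le Ce^{-\mu\ell/8},$$

where $v$ runs over the substituted sites. In particular, $Z_\ell\to Z$ almost surely.

Call the disk of center $\boldsymbol\rho$ and radius 1 active if $Z_1>K/2$. Call the disk of radius $\ell\ge2$ active if $|Z_\ell-Z_{\ell-1}|>K/(2\ell^2)$. These events have three properties:

- Every bad column is the center of an active disk.
- Disjoint disks are active independently.
- A disk is active with probability at most $\delta e^{-c_0\ell}$, where $c_0=\mu/16$ and $\delta\to0$ as $K\to\infty$.

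*Growth of $d$.* Let $n=|\boldsymbol\rho|$ and $\epsilon=\min(1/2,c_0/32)$. If $d(\boldsymbol\rho)\le\epsilon n$, a chain of active disks joins $0$ to $\boldsymbol\rho$ with gaps $g_i$ of total length at most $\epsilon n$. Its radii satisfy $\sum\ell_i\ge n/4$.

In such a chain with the fewest disks, nonconsecutive disks are disjoint. Applying Cauchy–Schwarz to the even and odd disks bounds the probability of a given chain by $\prod_i(\delta e^{-c_0\ell_i})^{1/2}$. Given the previous disk, $\ell_i$ and $g_i$, there are at most $C\ell_{i-1}^2\ell_i^2(g_i+1)^2$ possible centers, with $\ell_0=1$. We insert the factor $\exp[\epsilon n-\sum g_i+\frac{c_0}{4}(\sum\ell_i-\frac n4)]\ge1$ and sum over chains:

$${\rm Prob}[d(\boldsymbol\rho)\le\epsilon n]\le e^{-c_0n/32}\sum_{k\ge1}\Big[C\delta^{1/2}\sum_{\ell,g}\ell^4(g+1)^2e^{-c_0\ell/4-g}\Big]^k .$$

The series converges for large $K$. With Eq. (S4), this gives $\langle|\psi(\boldsymbol\rho,1)|^2\rangle\le Ce^{-c|\boldsymbol\rho|}$ uniformly in $\eta$. Summation over $\rho_y$ completes the proof of Theorem 1. ∎

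## Exact path weights in the network

A sample is a set $D$ of beads, and its leads are the links with exactly one end in $D$. An amplitude at time $t$ is a sum over walks with $t$ scatterings in $D$.

Fix the entry lead. Label each walk by its final directed link and by the number of times it traverses each undirected link. The label determines the duration and the beads at which the walk scatters. Different labels ending on the same link are orthogonal under the phase average. Mean intensities are therefore sums of nonnegative weights

$$\Big\langle\Big|\sum_{\text{walks with a given label}}\text{amplitude}\Big|^2\Big\rangle .$$

These are the degeneracy classes of quantum-graph theory [14], and they retain all interference. A weight is the same in every sample that admits its label. Weights are also invariant under lattice symmetries, and under reversal for walks between leads. We need three further properties.

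*(a) First passage.* Let $D\subset D'$ share the entry lead. Let $\Gamma$ be a set of other leads of $D$ that contains all those pointing into $D'\setminus D$. Then the walks that use $\Gamma$ and leave $D'$ by time $\tau$ weigh no more than the flux that $D$ sends into $\Gamma$ by time $\tau$.

Indeed, in either sample the weight that has left plus the weight still inside equals 1. The labels that avoid $\Gamma$ are common to both samples, so the remainders are equal.

*(b) Concatenation.* Join walks that scatter in disjoint regions, through distinct links used once, into a walk between two leads. Then their weights multiply.

Indeed, each joining link disconnects the graph of used links. Every walk with the combined label thus splits in the same way. The sum of amplitudes factorizes, and the moduli of the factors are independent.

In particular, $T(n+m)\ge T(n)T(m)$ and $T(1)>0$. By Fekete's lemma, $1/\xi$ exists, is finite, and

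$$T(n)\le e^{-n/\xi}.\tag{S5}$$

*(c) Dwell time.* Let $T_\tau(n)$ be the flux transmitted by time $\tau$. Then

$$T(n)-T_\tau(n)\le6n/\tau .\tag{S6}$$

By reciprocity and flux conservation, the intensity on a directed link, summed over times and entry leads, is at most 1. The slab has $6n$ outgoing links per unit area. By translation invariance, the weight of walks with at least $t$ scatterings, summed over $t\geq1$, is at most $6n$ per entry lead. This weight decreases with $t$, which gives Eq. (S6).

Finally, we check Eq. (3) for chaotic beads. In the circular orthogonal ensemble, $X=|S_{11}|^2$ has density $\frac52(1-X)^{3/2}$ [15]. Hence $\langle|S_{12}|^2X^k\rangle=\frac15\langle(1-X)X^k\rangle\ge c(1+k)^{-7/2}$. Imperfect contacts multiply the measure by a Poisson kernel, which is bounded below.

## Fourier tail of the dynamic CBS profile

*Upper bound.* Consider the walks from $o$ to a surface lead with $x=n$, at all times. By (a), those reaching $z>n$ weigh at most $T(n)$.

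The others stay in the film $1\le z\le n$. By (a), they weigh at most the first-passage flux from $o$ to the plane $x=n$ within this film. Reverse these first-passage walks and use translation invariance along $y$. They now start from one of $n$ leads and reach $x=0$. By (a), each lead contributes at most $T(n-1)$, where $T(0)=1$. With Eq. (S5),

$$\sum_tp(n,t)\le(n+1)e^{-(n-1)/\xi}.\tag{S7}$$

*Lower bound.* We concatenate slab crossings, as is done with bridges of self-avoiding walks [16]. Choose $L$ with $T(L)\ge4e^{-(1/\xi+\varepsilon)L}$, and then $\tau$ with $T_\tau(L)\ge T(L)/2$. Put $k=\lfloor(n-2)/L\rfloor$. We build walks in three stages.

1. Go straight from $o$ to depth $2\tau$ and turn toward $+x$.

2. Cross $k$ successive slabs of thickness $L$ normal to $x$, each within time $\tau$. Require $\Delta z\ge0$ if the crossing starts at $z\le2\tau$, and $\Delta z\le0$ otherwise. The junctions then lie in $\tau<z<3\tau$, so the walk stays in the half-space. By symmetry, each requirement keeps at least half the weight. This stage weighs at least $[T(L)/4]^k\ge e^{-(1/\xi+\varepsilon)n}$.

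3. Go straight to $x=n$, traversing the last link $2j+1$ times. Make zero or one step along $y$, and go straight to the surface. This label contains one walk, and by Eq. (3) its weight is at least $c(1+j)^{-2a}$.

For $t\ge Cn$, we can choose $j$ and the optional step so that the total duration is exactly $t$. The pieces occupy prescribed disjoint ranges of $x$, so different choices give different labels. By (b),

$$p(n,t)\ge c\,t^{-2a}e^{-(1/\xi+\varepsilon)n}.\tag{S8}$$

*Normalization.* The case $n=2$ gives $P_{\rm tot}(t)\ge ct^{-2a}$ for large $t$. Direct reflection and straight walks along the surface extend this to all $t\ge1$. Equation (1) gives $P_{\rm tot}(t)\le R(0,t)\le2P_{\rm tot}(t)\le2$. Since $h(n,t)=p(n,t)/R(0,t)$, Eqs. (S7) and (S8) prove Theorem 2. The upper bound holds for all $t\ge1$. ∎

## Finite-time test and mobility edges

We first bound transmission by reflection, using a mirror construction of the kind familiar in percolation theory.

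**Lemma 3.** *With $H=\max_{t\le4\tau+2}h(2n+1,t)$, we have $\sigma^2T_\tau(n)^4\le128\,n^2H$.*

*Proof.* Consider the wedge $D=\{z\ge1,\ |x|+z\le n\}$, entered at $o$. By (a), its two inclined faces receive a flux of at least $T_\tau(n)$ by time $\tau$. At least half of it enters leads pointing to the plane $x+z=n+1$. Up to translation along $y$, these leads are of $2n$ types. Their fluxes $w_i$ thus satisfy $\sum w_i^2\ge T_\tau(n)^2/(8n)$.

The reflection $(x,z)\mapsto(n+1-z,\,n+1-x)$ fixes this plane. It maps $D$ to a disjoint region inside $\{x\le n,\ z\ge2\}$. Follow a walk of type $i$ by a right-angle scattering on the plane, and then by the reversed mirror image of any walk of type $i$, translated along $y$ to fit.

The resulting walks stay in $\{x\le n,\ z\geq1\}$ and leave this region toward $+x$ at depth $n+1$, within time $2\tau+1$. By (b), they weigh at least $\sigma\sum w_i^2$.

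A second mirror concatenation, in the plane $x=n+\frac12$, returns the walk to the surface at $x=2n+1$. Hence

$$\sum_{t\le4\tau+2}p(2n+1,t)\ge\big[\sigma T_\tau(n)^2/(8n)\big]^2 .$$

The left side is at most $2H\sum_tP_{\rm tot}(t)\le2H$. ∎

We also need a form of the Thouless criterion [17]. Its proof adapts the Hilbert–Schmidt fractional-moment technique of Ref. [18].

**Lemma 4.** *For all $n\geq1$, $n^2T(n)\ge g_0e^{-4n/\xi}$, where $g_0=10^{-19}$.*

*Proof.* We use the stationary scattering matrices of finite samples. The sums over delays converge because trapped states do not couple to the leads. Below, $\|\cdot\|$ is the Hilbert–Schmidt norm.

For a cube $Q$ of side $n$, let $Q^+$ be the concentric cube of side $3n$. Put $m(n)=\langle\|\mathsf t\|^{1/2}\rangle$, where $\mathsf t$ is the transmission matrix across the shell $Q^+\setminus Q$. The shell has $54n^2$ outer leads, so reciprocity, (a) and Jensen's inequality give

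$$m(n)^4\le54n^2T(n).\tag{S9}$$

*Comparison with the shell.* Let $D$ be a finite sample disjoint from $Q$. Let $\mathsf t_D$ map its leads attached to $Q$ into leads pointing outside $Q^+$. We claim that

$$\langle\|\mathsf t_D\|^{1/2}\rangle\le m(n).\tag{S10}$$

Put $B=D\cap Q^+$. Let $\Gamma$ be the links from $B$ to the outside of $Q^+$, and let $\mathsf t_B$ be the transmission of $B$ from $Q$ into $\Gamma$. Multiply the phases on $\Gamma$ by a common uniform phase factor $\lambda$, which preserves their law. Parseval's identity in $\lambda$ and the flux argument of (a) show that the $\lambda$ average of $\|\mathsf t_D\|^2$ is at most $\|\mathsf t_B\|^2$. By Jensen's inequality, $\langle\|\mathsf t_D\|^{1/2}\rangle\le\langle\|\mathsf t_B\|^{1/2}\rangle$.

Next multiply the links between $B$ and the rest of the shell by $\lambda$. Then $\mathsf t_B$ is a submatrix of the shell's $\mathsf t(\lambda)$ at $\lambda=0$. Since $\|\mathsf t(\lambda)\|^{1/2}$ is subharmonic in the unit disk, Eq. (S10) follows.

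Place $Q$ against a slab of $n$ layers, and let $D$ be the part of the slab in $Q^+$. A single column of $\mathsf t_D$ has norm at most 1, so (a) and Eq. (S10) give $T(n)\le m(n)$.

*Two samples in series.* With a common uniform phase $\lambda$ on the interface, the transmission is $\mathsf t=\lambda\,\mathsf t_2Y\mathsf t_1$. Here $Y=(1-\lambda^2M)^{-1}$, and $M$ is a contraction.

For $|\lambda|<1$, the analytic function $v^\dagger Yv$ has positive real part. The mean-value property of its square root gives $\langle|v^\dagger Yv|^{1/2}\rangle_\lambda\le\sqrt2\,|v|$. Polarization then gives $\langle|v^\dagger Yw|^{1/2}\rangle_\lambda\le4(|v||w|)^{1/2}$.

For independent standard complex Gaussian vectors $g,g'$, the variable $g^\dagger\mathsf tg'$ has second absolute moment $\|\mathsf t\|^2$ and fourth absolute moment at most $4\|\mathsf t\|^4$. By Hölder's inequality, its absolute moment of order $1/2$ is at least $4^{-3/4}\|\mathsf t\|^{1/2}$. Taking $v=\mathsf t_2^\dagger g$ and $w=\mathsf t_1g'$, we obtain

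$$\langle\|\mathsf t\|^{1/2}\rangle_\lambda\le12\,\|\mathsf t_1\|^{1/2}\|\mathsf t_2\|^{1/2}.\tag{S11}$$

*Doubling.* Split the shell that defines $m(2n)$ into two independent shells of thickness $n$. The innermost leads are attached to 8 cubes of side $n$, and the outermost leads to 216 such cubes. Equations (S10) and (S11), with reciprocity for the outer shell, give

$$m(2n)\le K_0\,m(n)^2,\qquad K_0=12\cdot8\cdot216 .$$

Thus $T(2^kn)\le[K_0m(n)]^{2^k}$, and $e^{-n/\xi}\le K_0m(n)$. The lemma follows from Eq. (S9), since $54K_0^4<10^{19}$. ∎

*Proof of Theorem 3.* For $n\le\xi$, Lemma 4 gives $T(n)\ge g_1n^{-2}$ with $g_1=e^{-4}g_0$. Take $\tau=\lceil12n^3/g_1\rceil$. Equation (S6) gives $T_\tau(n)\ge g_1/(2n^2)$. Lemma 3 then yields Eq. (6) with $c_1=54/g_1$ and $c_2=g_1^4/2048$. ∎

*Mobility edges.* Let the law of $S$ depend weakly continuously on $\omega$. Each $T_\tau(n)$ is the mean of a polynomial in finitely many matrix elements and their conjugates, so it is continuous in $\omega$. By Eq. (S6), $T(n)$ is continuous as well.

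By Eq. (S5) and Lemma 4, the gap is the union over $n$ of the open sets $\{\omega:n^2T(n)<g_0\}$. It is therefore open. The case $n=1$ shows that it contains every frequency with $\langle|S_{11}|^2\rangle>1-g_0$.

The function $1/\xi=\inf_n[-n^{-1}\ln T(n)]$ is nonnegative and upper semicontinuous. It vanishes at any edge of the gap, so $\xi\to\infty$ as that edge is approached. ∎
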